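\documentclass[11pt]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{textcomp}
\usepackage[left=2.5cm,top=3cm,right=2.5cm,bottom=3cm]{geometry}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cent}{\mbox{\textcent}}
\newcommand{\dollar}{\$}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Pacc}{\mathsf{P_{acc}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\brho}{\boldsymbol{\rho}}

\title{A time complexity gap for two-way quantum finite automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagenumbering{arabic}
\pagestyle{plain}

%-----------------------------------------------------------------------------%
\begin{abstract}
We determine how much time a two-way finite automaton with quantum and classical
states (2QCFA) needs to recognize a nonregular language with bounded error.
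Expected time $n^{1+o(1)}$ is never enough, whereas time $O(n^{1+\eta})$ is enough
for every $\eta>0$, even with a single qubit. More precisely, for machines with $c$
classical states (at least a certain constant) and $k\ge2$ quantum basis states, the
threshold lies at $n^{1+\Theta(1/N)}$, where $N=ck^2$. We also prove that a 2QCFA with
expected runtime $a(n+1)$ and a fixed error bound has an equivalent deterministic finite
automaton with $(2aN)^{O(N^3)}$ states, and that this is optimal, up to the constant
in the exponent, once $a$ exceeds a fixed power of $N$. These are quantum counterparts of
the gap and succinctness theorems of Dwork and Stockmeyer. The second one answers a question of
Yakary{\i}lmaz and Say for machines with a classical head. The main tool is a bound on the
number of essentially different ways in which a channel can act on a family of
states while almost preserving its Fisher information.
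\end{abstract}

%-----------------------------------------------------------------------------%
\section{Introduction}\label{sec:intro}
%-----------------------------------------------------------------------------%

Two-way probabilistic finite automata (2PFA's) can recognize nonregular languages,
such as $L_{eq}=\{a^nb^n\mid n\ge0\}$, with bounded error \cite{Fr81}, but only very
slowly. Dwork and Stockmeyer \cite{DS90} showed that a 2PFA with expected runtime
$2^{n^{o(1)}}$ recognizes a regular language, and this gap cannot be widened
\cite{KF91}. They also bounded the succinctness of fast machines: a $c$-state
linear-time 2PFA has an equivalent deterministic finite automaton (DFA) with
$c^{bc^2}$ states, where $b$ depends on the error bound and on the constant in the
time bound.

Much less is known about quantum automata. If the tape head is allowed to be in
superposition, there is no gap, since $L_{eq}$ can then be recognized in linear time
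\cite{KW97}. The standard model with a quantum memory of constant size is the two-way
finite automaton with quantum and classical states (2QCFA) of Ambainis and Watrous
\cite{AW02}, whose head is classical. They recognized $L_{eq}$ in expected time $O(n^4)$,
and the fastest published 2QCFA's for nonregular languages that we know of take quadratic
time \cite{PQA26}. Yakary{\i}lmaz and Say \cite{YS10} found that 2QCFA's of one fixed size
recognize infinitely many regular languages in linear time, if the constant in
the time bound may vary with the language. They asked whether the succinctness
theorem of Dwork and Stockmeyer has a quantum analogue.

The closest earlier result is due to Remscrim \cite{Re21}. He proved that a 2QCFA with $c$
classical states and $k$ quantum basis states needs time $\Omega(D_L(n)^{1/(c^2k^4)})$
to recognize $L$, where $D_L(n)$ is the largest number of prefixes that $L$ pairwise distinguishes
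within length $n$. This gives exponential lower bounds for languages like the
palindromes, and underlies the hierarchies in \cite{Sa25,Sa26}. For an arbitrary
nonregular language, however, $D_L(n)$ is only guaranteed to grow linearly, and the bound is then
smaller than the time needed to read the input. In particular, it leaves open
whether a linear-time 2QCFA can recognize a nonregular language.

In this paper, we show that there is a quantum time gap, and we locate it. Let $N=ck^2$.
Every 2QCFA with expected runtime $O(n^{1+1/(2400N)})$ recognizes a regular language.
On the other hand, whenever $k\ge2$ and $c$ is at least an absolute constant, some
machine of this size recognizes a nonregular language in time $n^{1+O(1/N)}$.
The gap of 2QCFA's therefore consists of the time bounds $n^{1+o(1)}$. We then answer the
question of \cite{YS10} for this model. The cost of converting a 2QCFA with expected runtime
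$a(n+1)$ to a DFA is $(2aN)^{O(N^3)}$ states, and $a^{\Omega(N^3)}$ states can be necessary
if $a$ exceeds a fixed power of $N$. Our limitation results allow arbitrary complex
amplitudes and two-sided error. They also yield a time-space tradeoff for quantum Turing
machines recognizing any nonregular language.

The method goes back to Hennie \cite{He65}: a fast machine crosses most tape
boundaries only a few times, and one deletes the substring between two boundaries at which it
behaves alike. We need a single deletion that works in many contexts at once. The
dependence of the machine's behavior on the context has about $N^2$ parameters, which is
too many for a tight bound. We show that a certain Fisher information changes monotonically along the
tape, and that only $O(N)$ of the parameters can vary on a stretch where it is almost constant.

The paper is organized as follows. Section \ref{sec:prelim} describes the model and the
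flow of probability along its tape. Section \ref{sec:channels} contains the lemma on
Fisher information. The gap theorem and the conversion to DFA's are proved in Section
\ref{sec:limits}, and the matching algorithms are given in Section \ref{sec:algorithms}.
Section \ref{sec:conclusion} lists some open questions.

%-----------------------------------------------------------------------------%
\section{Preliminaries}\label{sec:prelim}
%-----------------------------------------------------------------------------%

\subsection{Definitions}

Let $\Sigma$ be a finite alphabet. The input $w\in\Sigma^*$ is placed on a read-only tape as
$\cent w\dollar$. A \emph{2QCFA} is a tuple
\[
 \M=(Q,S,\Sigma,\Theta,q_0,s_0,S_{acc},S_{rej}),
\]
where
\begin{enumerate}
\item $Q$ is a set of $k$ quantum basis states, and $q_0\in Q$ is the initial one;
\item $S$ is a set of $c$ classical states, $s_0\in S$ is the initial one, and
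$S_{acc},S_{rej}\subseteq S$ are the disjoint sets of accepting and rejecting states;
\item $\Theta$ assigns to each nonhalting classical state and tape symbol a finite family of complex
$k\times k$ matrices $K_\nu$ with $\sum_\nu K_\nu^\dagger K_\nu=I$, each labeled with a
classical state and a head move from $\{-1,0,1\}$.
\end{enumerate}
The head starts on $\cent$ and never leaves the tape. If the quantum register holds
$\ket\psi$, the outcome $\nu$ occurs with probability $\|K_\nu\ket\psi\|^2$, the register
collapses to the normalization of $K_\nu\ket\psi$, and the classical state and the head are
updated according to the label. This is the general form of the model, used in
\cite{Re21}. It includes the original one of \cite{AW02}, which can in turn simulate it with
a larger register. We call $N=ck^2$ the \emph{dimension} of $\M$.

We write $\Pacc(w)$ for the probability that $\M$ accepts $w$. The machine recognizes $L$ with
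\emph{error bound} $\epsilon<\frac12$ if $\Pacc(w)\ge1-\epsilon$ for $w\in L$, and
$\Pacc(w)\le\epsilon$ for $w\notin L$. It has \emph{expected runtime} $T(n)$ if its expected
number of steps is at most $T(n)$ on every input of length at most $n$.

A 2QCFA is in \emph{normal form} if it halts only by a stationary move on $\dollar$.
Any machine can be put in normal form by adding two classical states, which carry the verdict to
$\dollar$. This at most triples the dimension, and adds at most $n+2$ steps.

A \emph{block matrix} is a Hermitian block-diagonal matrix with $k\times k$ blocks. The joint
mixed state of the two registers of $\M$ is a block matrix with $c$ blocks, and such matrices
form a real space of dimension $N$. A \emph{channel} is a completely positive, trace-preserving map
between spaces of block matrices. It has a Kraus representation in which each operator
maps one input block to one output block, with at most $k^2$ operators for each pair of blocks.
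The operator, Frobenius and trace norms are denoted by $\|\cdot\|$, $\|\cdot\|_2$ and
$\|\cdot\|_1$, and $[A,B]=AB-BA$.

\subsection{Basic facts}

Throughout this section, $\M$ is in normal form. A \emph{cut} is a boundary between adjacent tape
squares. Suppose that $\M$ has finite expected runtime on $w$, and fix a cut $i$. Let $r_i$ be the
sum, over all $t$, of the unnormalized mixed state of the registers just after step $t$,
restricted to the branches in which that step crosses cut $i$ to the right. Define $l_i$ in the same
way for crossings to the left. We call $f_i=r_i\oplus l_i$ the \emph{flow} of $w$ at cut $i$.
It is positive semidefinite, and $\Tr f_i$ is the expected number of crossings of the cut.

Each nonempty $y\in\Sigma^*$ defines a channel $\Sc_y$, which describes one visit of the head to
$y$. Its input has $2c$ blocks, for entries from the left and from the right. Its output has $2c$
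blocks for exits to the left and to the right, and one more block, which collects the probability of never
leaving $y$. For a tape prefix $U=\cent u$, let $\rho_U$ be the unnormalized state in which $\M$ first
leaves $U$. Let $\Psi_U$ be the completely positive, trace-nonincreasing map that takes
the state in which $\M$ enters $U$ to the state in which it next leaves $U$.

Now fix an input $w'$, possibly different from $w$. If a state $\rho$ is
attached to a cut of $w'$ and a direction, its \emph{value} $\val(\rho)$ is the
probability that $\M$ eventually accepts $w'$, given that it has just crossed that cut in that
direction in state $\rho$. We extend $\val$ linearly to block matrices and their direct
sums, and give the last output block of $\Sc_y$ the value $0$. Note that $|\val(\rho)|\le\|\rho\|_1$.

\begin{lemma}\label{lem:flow}
Let flows refer to $w$ and values to $w'$.
\begin{enumerate}
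\item If $y$ is the substring of $w$ between cuts $i<j$, then
$\Sc_y(r_i\oplus l_j)=l_i\oplus r_j\oplus0$. If $U$ is the tape of $w$ to the left of cut $i$, then
$r_i=\rho_U+\Psi_U(l_i)$.
\item If $y$ is a substring of $w'$, then $\val(g)=\val(\Sc_y(g))$ for all $g$.
\item If the tape of $w'$ begins with $U$, then $\val(\rho_U+\Psi_U(l))-\val(l)=\Pacc(w')$ for all $l$.
\item If both tapes end with $V=v\dollar$, and $r\oplus l$ is the flow of $w$ at the left boundary
of $V$, then $\val(r)-\val(l)=\Pacc(w)$, the values being taken at the left boundary of $V$ in $w'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The machine neither starts nor halts in $y$, and does not halt in $U$. Item 1 follows by
pairing each entry with the next exit and summing over time. For the same reason, an entry into
$y$ or $U$ has the same value as the exit that follows it, and $\val(\rho_U)=\Pacc(w')$. This gives
items 2 and 3. The value of an entry into $V$ is the probability of accepting during that visit,
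plus the value of the next exit. Summed over all the entries in the computation on $w$, the first term is
$\Pacc(w)$, and the second is $\val(l)$. \qed
\end{proof}

%-----------------------------------------------------------------------------%
\section{Channels that lose little information}\label{sec:channels}
%-----------------------------------------------------------------------------%

A \emph{family} is a tuple $\brho=(\rho^1,\dots,\rho^p)$ of positive semidefinite block matrices.
Let $\sigma=\sum_\alpha\rho^\alpha$, and define
\[
 A^\alpha=2\int_0^\infty e^{-t\sigma}\rho^\alpha e^{-t\sigma}\,dt,
 \qquad
 F(\brho)=\sum_\alpha\Tr\big((A^\alpha)^2\sigma\big).
\]
In an eigenbasis of $\sigma$ with eigenvalues $\lambda_i$, we have
$A^\alpha_{ij}=2\rho^\alpha_{ij}/(\lambda_i+\lambda_j)$, or $0$ if both eigenvalues vanish.
Thus $\rho^\alpha=\frac12(A^\alpha\sigma+\sigma A^\alpha)$. The $A^\alpha$ are the symmetric
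logarithmic derivatives of quantum estimation theory, and $F$ is a sum of quantum Fisher
informations \cite{He76}. The $A^\alpha$ are positive semidefinite block matrices whose sum is the
projection onto the support of $\sigma$. Hence $\|A^\alpha\|\le1$ and
$0\le F(\brho)\le\Tr\sigma$. The function $F$ is additive over blocks and homogeneous of degree one.

The \emph{loss} of a channel $\Phi$ on $\brho$ is $F(\brho)-F(\Phi\brho)$. It is well known that the loss
is nonnegative \cite{Pe96}. We need an exact expression for it.

\begin{lemma}\label{lem:loss}
Let $\Phi$ have Kraus operators $K_\nu$, and let $B^\alpha$ be the matrices defined as above for the
family $\Phi\brho$. Then the loss of $\Phi$ on $\brho$ equals
\[
 \sum_{\alpha}\sum_\nu\big\|(B^\alpha K_\nu-K_\nu A^\alpha)\sigma^{1/2}\big\|_2^2 .
\]
\end{lemma}
\begin{proof}
Fix $\alpha$ and drop it from the notation. The sum over $\nu$ expands to
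\[
 \Tr(B^2\Phi(\sigma))+\Tr(A^2\sigma)-\Tr(B\,\Phi(A\sigma+\sigma A)).
\]
The last trace is $2\Tr(B\,\Phi(\rho))=2\Tr(B^2\Phi(\sigma))$. Now sum over $\alpha$. \qed
\end{proof}

So each Kraus operator of a channel with small loss approximately intertwines $A^\alpha$ and
$B^\alpha$. The next lemma replaces such an operator by a partial isometry.

\begin{lemma}\label{lem:polar}
Let $G$ be a $k\times k$ matrix with $\|G\|>\zeta>0$. There is a nonzero partial isometry $V$,
whose range lies in that of $G$, such that for all Hermitian $A$ and $B$,
\[
 \|BV-VA\|_2\le\frac{2k}{\zeta}\,\|BG-GA\|_2 .
\]
\end{lemma}
\begin{proof}
Take a singular value decomposition $G=\sum_i\mu_i\ket{u_i}\bra{v_i}$ with
$\mu_1\ge\dots\ge\mu_k\ge\mu_{k+1}:=0$. Choose $m$ with $\mu_m-\mu_{m+1}\ge\zeta/k$, and let
$V=\sum_{i\le m}\ket{u_i}\bra{v_i}$. Put $B_{ij}=\bra{u_i}B\ket{u_j}$,
$A_{ij}=\bra{v_i}A\ket{v_j}$, and
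$E_{ij}=\bra{u_i}(BG-GA)\ket{v_j}=B_{ij}\mu_j-\mu_iA_{ij}$. Then
\[
 (\mu_i+\mu_j)(B_{ij}-A_{ij})=E_{ij}+\overline{E_{ji}},\qquad
 (\mu_j-\mu_i)(B_{ij}+A_{ij})=E_{ij}-\overline{E_{ji}} .
\]
The entry $\bra{u_i}(BV-VA)\ket{v_j}$ is $0$ if $i,j>m$. It is $B_{ij}-A_{ij}$ if $i,j\le m$,
and then $\mu_i+\mu_j\ge\zeta/k$. In the remaining cases it is $B_{ij}$ or $-A_{ij}$, and both
$\mu_i+\mu_j$ and $|\mu_i-\mu_j|$ are at least $\zeta/k$. So its modulus is always at most
$\frac k\zeta(|E_{ij}|+|E_{ji}|)$. \qed
\end{proof}

Koashi and Imoto \cite{KI02} described the channels that leave a family of states exactly
undisturbed. The following is an approximate counting statement in the same spirit. A
channel on $b$ blocks has about $(bk^2)^2$ parameters, but the exponents below are linear in
$bk^2$, and independent of $p$.

\begin{lemma}\label{lem:rigid}
Let $D=bk^2$ and $0<\zeta\le\frac1{5D}$. Let $\brho$ be a family with at most $b$ blocks and
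$\Tr\sigma\le1$. The channels with $b$ output blocks whose loss on $\brho$ is at most $\zeta^{17D}$
can be divided into at most $\zeta^{-13D}$ classes so that, for $\Phi$ and $\Phi'$ in the same
class,
\[
 \|\Phi(\rho^\alpha)-\Phi'(\rho^\alpha)\|_1\le14D^2\zeta\quad\mbox{for all }\alpha .
\]
\end{lemma}
\begin{proof}
We first discard the small eigenvalues of $\sigma$. Let $\kappa=\zeta^{2k+2}$, and let $\sigma_s$
and $A_s^\alpha$ denote the restrictions to the input block $s$. One of the $k+1$ intervals
$(\zeta\kappa^{2j+2},\zeta\kappa^{2j}]$, $0\le j\le k$, contains no eigenvalue of $\sigma_s$. Let
$\Pi_s$ project onto the eigenvectors whose eigenvalues lie above this interval. These eigenvalues exceed
$\zeta\kappa^{2k}$, and the others are at most $\zeta$. If $\lambda_i$ is of the first kind and
$\lambda_{i'}$ of the second, then $\lambda_{i'}\le\kappa^2\lambda_i$. Since
$0\le\rho^\alpha\le\sigma$, we get
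$|(A_s^\alpha)_{ii'}|\le2\sqrt{\lambda_i\lambda_{i'}}/\lambda_i\le2\kappa$. Therefore
\begin{equation}\label{eq:comm}
 \|[A_s^\alpha,\Pi_s]\|_2\le2k\kappa .
\end{equation}

Fix a channel $\Phi$ as in the statement, and one of its output blocks. Let $\sigma'$ and $B^\alpha$
be the restrictions to this block of $\Phi(\sigma)$ and of the matrices of Lemma \ref{lem:loss}. At most
$D$ Kraus operators $K_\nu$ lead into the block. If $K_\nu$ comes from the block $s=s(\nu)$, put
$G_\nu=K_\nu\Pi_s$. As $\zeta^{17D}\le\zeta\kappa^{2k+2}$, Lemma \ref{lem:loss} gives
$\|(B^\alpha K_\nu-K_\nu A_s^\alpha)\Pi_s\|_2\le\kappa$. Together with (\ref{eq:comm}), this yields
\begin{equation}\label{eq:inter}
 \|B^\alpha G_\nu-G_\nu A^\alpha_{s(\nu)}\|_2\le(2k+1)\kappa\le\zeta^{2k+1}=:e_0
 \quad\mbox{for all }\alpha,\nu .
\end{equation}

We now choose partial isometries $V_1,V_2,\dots$ with orthogonal ranges, and input blocks
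$s_1,s_2,\dots$. When $m$ of them have been chosen, let
\[
 P=\sum_{j\le m}V_jV_j^\dagger,\qquad
 e_m=e_0+2\sum_{j\le m}\max_\alpha\|B^\alpha V_j-V_jA^\alpha_{s_j}\|_2 .
\]
The matrix $B^\alpha V_jV_j^\dagger$ differs from the Hermitian matrix
$V_jA^\alpha_{s_j}V_j^\dagger$ by $(B^\alpha V_j-V_jA^\alpha_{s_j})V_j^\dagger$. Hence
$\|[B^\alpha,P]\|_2\le e_m-e_0$. Stop if $\|(I-P)G_\nu\|\le\zeta$ for all $\nu$. Otherwise, take a
$\nu$ violating this, let $s_{m+1}=s(\nu)$, and obtain $V_{m+1}$ by applying Lemma \ref{lem:polar} to
$G=(I-P)G_\nu$. By (\ref{eq:inter}) and the bound on $[B^\alpha,P]$, we have
$\|B^\alpha G-GA^\alpha_{s(\nu)}\|_2\le e_m$ for all $\alpha$, so
\[
 e_{m+1}\le(1+4k/\zeta)\,e_m\le\zeta^{-2}e_m .
\]
The rank of $P$ grows in each step. The process therefore stops with $m\le k$ and $e_m\le\zeta$.

At this point, let $\widehat B^\alpha=\sum_jV_jA^\alpha_{s_j}V_j^\dagger$. Then
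$\|\widehat B^\alpha\|\le1$ and $\|B^\alpha P-\widehat B^\alpha\|\le\zeta$. The matrix $\sigma'$ is
$\sum_\nu G_\nu\sigma_{s(\nu)}G_\nu^\dagger$ plus a positive semidefinite matrix of trace at most
$bk\zeta$. The stopping condition thus implies $\|(I-P)\sigma'\|\le2D\zeta$, and so
$\|(B^\alpha-\widehat B^\alpha)\sigma'\|\le3D\zeta$. Consequently, our block of $\Phi(\rho^\alpha)$ is within
$3D\zeta$, in operator norm, of
\begin{equation}\label{eq:approx}
 \tfrac12\big(\widehat B^\alpha\sigma'+\sigma'\widehat B^\alpha\big).
\end{equation}

The $A^\alpha_s$ do not depend on $\Phi$. So the matrices (\ref{eq:approx}), for all $\alpha$ at once, are
determined by $\sigma'$ and by the at most $k$ terms $\ket u\bra v$ that make up the $V_j$, each with
its label $(j,s_j)$. There are at most $(bk+1)^k$ labelings, and at most $6k^2$ real coordinates, all in
$[-1,1]$. Record the labeling, and the cell of a grid of mesh $\zeta$ that contains the coordinates.
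There are at most $(bk+1)^k(3/\zeta)^{6k^2}\le\zeta^{-13k^2}$ possible records. For two channels with the same
record, the matrices $\sigma'$ differ by at most $2k\zeta$ in norm, and corresponding vectors by at most
$\sqrt{2k}\,\zeta$. Hence the $\widehat B^\alpha$ differ by at most $6k^2\zeta$, the matrices
(\ref{eq:approx}) by at most $8k^2\zeta$, and the actual output blocks by at most $14D\zeta$.

Finally, classify the channels by their records for all $b$ output blocks. The trace norm of an output matrix is at
most $bk\le D$ times its operator norm. \qed
\end{proof}

%-----------------------------------------------------------------------------%
\section{Limitations of fast 2QCFA's}\label{sec:limits}
%-----------------------------------------------------------------------------%

\subsection{Deleting a substring}

We show that every long string has a substring which a fast machine hardly notices,
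regardless of the context. We have not tried to optimize the constants.

\begin{lemma}\label{lem:delete}
Let $\M$ be a 2QCFA of dimension $N$ in normal form, let $\tau\ge1$ and $0<\delta\le1$, and let $x$ be a
string of length
\[
 n\ge(14N\tau/\delta)^{775N}.
\]
Let $\mathcal C$ be a finite nonempty set of pairs $(u,v)$ such that the expected runtime of $\M$ on each
$uxv$ is at most $\tau n$. Then one can delete a nonempty substring of $x$ to obtain a string $x'$ with
\[
 |\Pacc(uxv)-\Pacc(ux'v)|\le\delta\quad\mbox{for all }(u,v)\in\mathcal C .
\]
\end{lemma}
\begin{proof}
Set
\[
 \beta=4N\tau,\qquad t_0=\lceil8\beta/\delta\rceil,\qquad b=5c,\qquad D=5N,\qquad
 \zeta=(14N\tau/\delta)^{-5},
\]
so that $n\ge\zeta^{-31D}$. Number the cuts of $x$, including its two boundaries, from $0$ to $n$.
We call the members of $\mathcal C$ contexts.

\medskip\noindent\emph{A basis of contexts.}
Each context determines flows $f_0,\dots,f_n$. By following every entry into $x$ until the next exit, we can write
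$f_i$ as a convergent series of linear images of $r_0\oplus l_n$, where the linear maps depend only on
$x$ and $i$. So any linear relation among the matrices $r_0\oplus l_n$ of the contexts also holds among their
flows $f_i$. These matrices span a space of some dimension $p\le2N$. Choose $p$ contexts, indexed by $\alpha$, whose
matrices span a parallelepiped of maximal volume. By Cramer's rule, every context has coefficients
$\xi_\alpha\in[-1,1]$ such that
\begin{equation}\label{eq:span}
 f_i=\sum_\alpha\xi_\alpha f_i^\alpha\quad\mbox{for all }i .
\end{equation}
Call cut $i$ \emph{light} if $\sum_\alpha\Tr f_i^\alpha\le\beta$. A step crosses at most one cut, so
$\sum_{i,\alpha}\Tr f_i^\alpha\le2N\tau n$, and at least $n/2$ cuts are light. By (\ref{eq:span}),
$\Tr f_i\le\beta$ holds at a light cut in every context.

\medskip\noindent\emph{A stretch with small loss.}
Define
\[
 h_i=F(l_i^1,\dots,l_i^p)-F(r_i^1,\dots,r_i^p).
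\]
Let $y$ lie between cuts $i<j$. By Lemma \ref{lem:flow} and the additivity of $F$, the loss of $\Sc_y$ on
the family $(r_i^\alpha\oplus l_j^\alpha)_\alpha$ is $h_j-h_i$. Thus $h$ is nondecreasing, and $|h_i|\le\beta$
at light cuts. Since $n\ge\zeta^{-31D}$, we can form $\lceil\zeta^{-17D}\rceil$ disjoint groups of
$\lfloor\zeta^{-13D}\rfloor+3$ consecutive light cuts each. In some group, the first cut $i_0$ and the
last cut $j_0$ satisfy $h_{j_0}-h_{i_0}\le2\beta\zeta^{17D}$. From now on, $y$ is the substring between $i_0$ and
$j_0$, and $g=r_{i_0}\oplus l_{j_0}$ is the flow into $y$. Note that $\sum_\alpha\Tr g^\alpha\le2\beta$.

\medskip\noindent\emph{Two similar cuts.}
For $i_0<i<j_0$ and $t\ge1$, let $\Lambda_{i,t}$ be the channel that runs one visit to $y$, but interrupts it
if it crosses cut $i$ for the $t$th time. Its output has $2c$ \emph{crossing blocks}, which hold the direction and the
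state at the interruption, and the $2c+1$ output blocks of $\Sc_y$ for uninterrupted visits. We pad it to $b$
blocks. Let
\[
 \Lambda_i=\frac1{t_0}\sum_{t=1}^{t_0}\Lambda_{i,t}.
\]
Resuming an interrupted visit is a channel $C_i$ that does not depend on $t$, and $C_i\circ\Lambda_i=\Sc_y$.
The loss of $C_i$ is nonnegative, so $\Lambda_i$ loses at most as much as $\Sc_y$ on $(g^\alpha)_\alpha$. We can therefore apply
Lemma \ref{lem:rigid} to the family $(g^\alpha/2\beta)_\alpha$. More than $\zeta^{-13D}$ light cuts lie strictly
between $i_0$ and $j_0$. Two of them, $i<j$, satisfy
\[
 \|\Lambda_i(g^\alpha)-\Lambda_j(g^\alpha)\|_1\le2\beta\cdot14D^2\zeta=700\beta N^2\zeta\quad\mbox{for all }\alpha .
\]
Write $y=y_1y_2y_3$, where $y_2$ lies between $i$ and $j$, and obtain $x'$ by deleting $y_2$.

Fix any context, and put $w=uxv$ and $w'=ux'v$. Let $\tilde f_i=\tilde r_i\oplus\tilde l_i$ be $t_0$ times the
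crossing blocks of $\Lambda_i(g)$. This is the part of $f_i$ due to the first $t_0$ crossings of cut $i$ in each visit
to $y$. Define $\tilde f_j$ in the same way. By (\ref{eq:span}) and $t_0\le9\beta/\delta$,
\begin{equation}\label{eq:close}
 \|\tilde f_i-\tilde f_j\|_1\le t_0\cdot2N\cdot700\beta N^2\zeta\le201600\,N^5\tau^2\zeta/\delta\le\delta/2 .
\end{equation}

\medskip\noindent\emph{The effect of the deletion.}
In the computation on $w$, call a visit to $y$ long if it crosses cut $i$ more than $t_0$ times. The expected number of long
visits is at most $\beta/t_0$. The matrix $r_{i_0}\oplus\tilde l_i$ accounts for exactly those entries into $y_1$ after which the
current visit to $y$ has crossed cut $i$ at most $t_0$ times. The exits from $y_1$ that follow them are the left exits of
the visits that are not long, and the rightward crossings of cut $i$ with serial number at most $t_0+1$. Compared with
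$l_{i_0}\oplus\tilde r_i$, each long visit thus causes at most one missing exit and at most one extra exit. Therefore
\begin{equation}\label{eq:left}
 \|\Sc_{y_1}(r_{i_0}\oplus\tilde l_i)-l_{i_0}\oplus\tilde r_i\oplus0\|_1\le2\beta/t_0 .
\end{equation}
Symmetrically,
\begin{equation}\label{eq:right}
 \|\Sc_{y_3}(\tilde r_j\oplus l_{j_0})-\tilde l_j\oplus r_{j_0}\oplus0\|_1\le2\beta/t_0 .
\end{equation}
Take values in $w'$, where the cuts $i$ and $j$ have merged into one, and write
$\operatorname{net}(r\oplus l)=\val(r)-\val(l)$. Items 1, 3 and 4 of Lemma \ref{lem:flow} give
\[
 \operatorname{net}(f_{i_0})=\Pacc(w'),\qquad\operatorname{net}(f_{j_0})=\Pacc(w).
\]
Item 2, with (\ref{eq:left}) and (\ref{eq:right}), shows that $\operatorname{net}(\tilde f_i)$ is within $2\beta/t_0$ of
the first number, and that $\operatorname{net}(\tilde f_j)$ is within $2\beta/t_0$ of the second. By (\ref{eq:close}),
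\[
 |\Pacc(w)-\Pacc(w')|\le4\beta/t_0+\delta/2\le\delta . \eqno\qed
\]
\end{proof}

\subsection{The gap theorem}

Two strings $u$ and $u'$ are \emph{equivalent} for a language $L$ if no suffix $z$ distinguishes them, that is, if
$uz\in L\Leftrightarrow u'z\in L$ for all $z$. The number of equivalence classes is the size of the minimal DFA for $L$, and is infinite
if $L$ is not regular.

\begin{lemma}\label{lem:short}
Let $0\le\epsilon<\frac12$, $\delta=\frac12-\epsilon$, and $n_0\ge1$. Suppose that for each $n\ge n_0$ there is a 2QCFA in normal form,
of dimension $N_n$, that decides membership in $L$ on all inputs of length at most $2n$ with error bound $\epsilon$ and
expected runtime at most $\tau_nn$, where $\tau_n\ge1$ and
\[
 n\ge(14N_n\tau_n/\delta)^{775N_n}.
\]
Then every string is equivalent to one of length less than $n_0$, so $L$ is regular. Moreover, any two inequivalent
strings of length at most $n_0$ are distinguished by a suffix of length less than $n_0$.
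\end{lemma}
\begin{proof}
Since $\delta<1-2\epsilon$, a deletion provided by Lemma \ref{lem:delete} preserves membership in $L$, as long as the inputs
are short enough for the machine to be correct.

Let $m\ge n_0$, let $u$ and $u'$ be inequivalent strings of length at most $m$, and let $z$ be a shortest suffix that distinguishes
them. If $|z|\ge m$, apply Lemma \ref{lem:delete} to $z$ and the machine for $n=|z|$, with the left contexts $u$ and $u'$ and the empty right
context. This gives a shorter distinguishing suffix. Hence $|z|<m$.

Now let $|x|=n\ge n_0$. Apply Lemma \ref{lem:delete} to $x$, with the empty left context and all the right contexts of length less than
$n$. We obtain a shorter string $x'$ that none of these suffixes distinguishes from $x$. By the previous paragraph, $x'$ is
equivalent to $x$. \qed
\end{proof}

\begin{theorem}\label{thm:gap}
If a 2QCFA with $c$ classical states and $k$ quantum basis states recognizes $L$ with bounded error in expected time
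$O\big(n^{1+1/(2400ck^2)}\big)$, then $L$ is regular. In particular, 2QCFA's with expected runtime $n^{1+o(1)}$ recognize
only regular languages with bounded error.
\end{theorem}
\begin{proof}
Let $N=ck^2$, and use the normal form of the machine, of dimension $N'\le3N$, for all $n$. We can take $\tau_n=O(n^{1/(2400N)})$.
Then $(14N'\tau_n/\delta)^{775N'}=O(n^{2325/2400})$, so Lemma \ref{lem:short} applies for a large enough $n_0$. \qed
\end{proof}

Lemma \ref{lem:short} allows the machine to grow with $n$. It therefore covers quantum Turing machines with a read-only input tape and
classical head positions, as defined in \cite{Re21,Sa26}.

\begin{corollary}\label{cor:qtm}
Suppose that a quantum Turing machine recognizes a nonregular language with bounded error, in worst-case space $s(n)$ and expected time
$T(n)\ge n$. Then there is a constant $b$ such that
\[
 2^{b(s(n)+1)}\log\frac{2T(n)}{n}\ \ge\ \log n
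\]
for infinitely many $n$. In particular, if $T(n)=n\log^{O(1)}n$, then $s(n)$ is not $o(\log\log n)$.
\end{corollary}
\begin{proof}
On inputs of length at most $2n$, the work tapes can be stored in the registers of a 2QCFA in normal form, with
$N_n=2^{O(s(2n)+1)}$ and $\tau_n=O(T(2n)/n)$. The inequality in Lemma \ref{lem:short} must fail for infinitely many $n$.
Take logarithms. \qed
\end{proof}

\subsection{Simulation by DFA's}

\begin{theorem}\label{thm:dfa}
Suppose that a 2QCFA of dimension $N$ recognizes $L$ with error bound $\epsilon$ in expected time $a(n+1)$, where $a\ge1$. Let
$\delta=\frac12-\epsilon$. Then $L$ is recognized by a DFA with
\[
 (aN/\delta)^{O(N^3)}
\]
states, where the hidden constant is absolute.
\end{theorem}
\begin{proof}
The normal form of the machine has dimension $N'\le3N$, and expected runtime at most $7an$ on inputs of length at most $2n$, for $n\ge1$.
So Lemma \ref{lem:short} applies with some $n_0=(aN/\delta)^{O(N)}$. It remains to count the classes of the strings shorter than $n_0$,
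which we do in the manner of \cite{DS90,Re21}. Let $T=7an_0$.

Associate the pair $(\rho_{\cent u},\Psi_{\cent u})$ with each such string $u$. In an orthonormal basis of the space of block matrices,
this pair has $N'+N'^2$ real coordinates, each of modulus at most $\sqrt{N'}$. Suppose that the coordinates for $u$ and $u'$ lie in the same cell of a grid of mesh
$\eta=\delta/(2N'^2T)$. Let $|z|<n_0$, and let $r\oplus l$ be the flow of $uz$ at the right boundary of $\cent u$, so that $\Tr l\le T$.
Take values in $u'z$. By Lemma \ref{lem:flow},
\[
 \Pacc(uz)=\val(\rho_{\cent u}+\Psi_{\cent u}(l))-\val(l),\qquad
 \Pacc(u'z)=\val(\rho_{\cent u'}+\Psi_{\cent u'}(l))-\val(l).
\]
The difference is at most $N'\eta+N'^2\eta T\le\delta$. So no suffix shorter than $n_0$ distinguishes $u$ from $u'$, and they are equivalent by Lemma
\ref{lem:short}. The number of cells is $(N'T/\delta)^{O(N^2)}=(aN/\delta)^{O(N^3)}$. \qed
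\end{proof}

For fixed $a$ and $\epsilon$, the bound has the form $N^{bN^3}$, in parallel with the bound $c^{bc^2}$ of Dwork and Stockmeyer.
The one-way quantum automata with reset or restart of \cite{YS10} are simulated by 2QCFA's with a constant slowdown, so they are subject to Theorems
\ref{thm:gap} and \ref{thm:dfa} as well.

%-----------------------------------------------------------------------------%
\section{Matching algorithms}\label{sec:algorithms}
%-----------------------------------------------------------------------------%

In this section, we show that the exponents in Theorems \ref{thm:gap} and \ref{thm:dfa} have the right order. The classical state of each of our machines
consists of a \emph{control state} and a \emph{label}. The number of control states is bounded by an absolute constant
$c_0$. Given $c\ge c_0$ and $k\ge2$, let
\[
 c'=\lfloor c/c_0\rfloor,\qquad q=\lfloor k/2\rfloor,\qquad R=c'q^2\ge\frac{N}{18c_0}.
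\]
The label ranges over $\{1,\dots,c'\}$, and we use a subspace $\mathbb C^2\otimes\mathbb C^q$ of the quantum register.
Our model permits biased coin tosses, state preparations and measurements to be combined in a single step.

\subsection{Comparing adjacent strings}

Let $\Delta=\{0,\dots,2^R-1\}$ be the set of digits in base $2^R$. We arrange the $R$ bits of a digit $d$ into $c'$ zero-one
matrices $Z_1(d),\dots,Z_{c'}(d)$ of size $q\times q$. Numbers are written with the least significant digit first. For $x\in\Delta^+$, let $x^+$
be the result of adding $1$ to $x$, with a digit appended only in case of overflow. The machine can generate the digits of $x^+$ while
reading $x$ from left to right, using one carry bit.

To \emph{attempt} a matrix $W$ with $\|W\|\le1$ is to apply the operation with the two Kraus operators $W$ and $\sqrt{I-W^\dagger W}$. If the second outcome
occurs, the current test ends without rejecting. The length test below is the one used in \cite{YS10} for strings of a given length. The content test uses the idea, from the
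palindrome algorithm of \cite{AW02}, of applying a product of matrices and then undoing it.

\begin{lemma}\label{lem:compare}
With a bounded number of control states, a 2QCFA can perform the following tests, each in time linear in the length of the strings involved.
\begin{enumerate}
\item Given a delimited string $y$, and a number $m\ge1$ built into its amplitudes, it never rejects if $|y|=m$, and otherwise rejects with probability at least
$4^{-m}/16$.
\item Given $x\#y\#$, where $x,y\in\Delta^+$ and $|x^+|=m$, it never rejects if $y=x^+$, and otherwise rejects with probability at least
$324^{-m}/N^2$. The machine does not depend on $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first test, prepare the qubit in $(\ket0+\ket1)/\sqrt2$. Attempt $\operatorname{diag}(2^{-m},1)$ once, and then attempt
$\operatorname{diag}(1,\frac12)$ on each symbol of $y$. Measure, and reject on the outcome $(\ket0-\ket1)/\sqrt2$. The probability of rejection is
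$(2^{-m}-2^{-|y|})^2/4$, which is at least $4^{-m}/16$ unless $|y|=m$.

The second test begins by comparing the lengths in this way, with $\operatorname{diag}(\frac12,1)$ attempted for each digit of $x^+$ in place of
$\operatorname{diag}(2^{-m},1)$. This settles the case $|y|\ne m$. Next, choose a label $\lambda$ and a standard basis vector $e$ of $\mathbb C^q$ uniformly at random, and prepare
$\ket0\otimes e$. Let
\[
 G(d)=\begin{pmatrix}I&0\\ Z_\lambda(d)/q&\ 2I\end{pmatrix}.
\]
Both $G(d)$ and its inverse have norm at most $3$. Attempt $G(d)/3$ for the digits $d$ of $x^+$ from left to right, and then $G(d)^{-1}/3$ for the digits of $y$ from right to
left. Measure the qubit, and reject on the outcome $1$.

Suppose that $|y|=m$. Put $X=\sum_t2^{m-t}Z_\lambda(x^+_t)$ and $Y=\sum_t2^{m-t}Z_\lambda(y_t)$. On the branch where all the attempts succeed, the unnormalized state is
\[
 9^{-m}\Big(\ket0\otimes e+\frac{2^{-m}}{q}\ket1\otimes(X-Y)e\Big).
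\]
If $y=x^+$, then $X=Y$. If not, then $(X-Y)e$ is a nonzero integer vector for some choice of $\lambda$ and $e$. The probability of rejection is then at least
$324^{-m}/(c'q^3)\ge324^{-m}/N^2$. \qed
\end{proof}

\subsection{A nonregular language in almost linear time}

We use a version of the counting language of Stearns, Hartmanis and Lewis \cite{SHL65}. Let $\langle t\rangle\in\Delta^+$ be the representation of $t$ without
superfluous zeros, and define
\[
 L_{count}^R=\{\langle1\rangle\#\langle2\rangle\#\cdots\langle t\rangle\#\mid t\ge1\}.
\]
This language is not regular, since the gaps between the lengths of its members are unbounded. A \emph{numeral} is a string in $\Delta^+$ followed by $\#$. We call it
\emph{full} if all of its digits are $2^R-1$.

\begin{theorem}\label{thm:count}
For all $c\ge c_0$, $k\ge2$ and $\epsilon\in(0,\frac12)$, there is a 2QCFA with $c$ classical states and $k$ quantum basis states that accepts every member of
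$L^R_{count}$ with certainty, and rejects every other string with probability at least $1-\epsilon$. Its expected runtime is $O(n^{1+9/R})$, where
$9/R=O(1/(ck^2))$.
\end{theorem}
\begin{proof}
The machine first checks deterministically that the input is a sequence of numerals starting with $\langle1\rangle\#$. It then repeats the following round, which takes $O(n)$
steps.
\begin{enumerate}
\item Run the second test of Lemma \ref{lem:compare} on each pair of adjacent numerals.
\item In one more pass, toss a coin with heads probability $\epsilon/(324N^2)$, and a coin with heads probability $1/324$ for each full numeral. Accept if all of them come up heads.
\end{enumerate}
Let $t$ be the largest number such that the input begins with $\langle1\rangle\#\cdots\langle t\rangle\#$, and let $m=|\langle t+1\rangle|$. Exactly $m-1$ of these $t$ numerals are full.
A member of the language is never rejected, and is accepted with probability $\epsilon\,324^{-m}/N^2$ in each round. A nonmember is accepted with at most this probability in each round. It is rejected with
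probability at least $324^{-m}/N^2$ in each round, by the test that compares $\langle t+1\rangle$ with the next numeral. So the overall error is at most $\epsilon$.

In both cases, the expected number of rounds is at most $324^mN^2/\epsilon$. Since $n\ge t+1\ge2^{R(m-1)}$ and $324<2^9$, this is $O(n^{9/R})$. \qed
\end{proof}

\begin{corollary}
For every $\eta>0$, there is a nonregular language on a binary alphabet that is recognized with bounded error, in expected time $O(n^{1+\eta})$, by a 2QCFA with one qubit and algebraic
amplitudes.
\end{corollary}
\begin{proof}
In Theorem \ref{thm:count}, take $k=2$, a rational $\epsilon$, and $c$ large enough for $9/R\le\eta$. Encode the symbols by binary strings of equal length. Decoding them requires only more classical states and a
constant slowdown. \qed
\end{proof}

\subsection{Conciseness of linear-time 2QCFA's}

A linear-time machine can use a counting string to certify that its input has length at least $a^{\Omega(N)}$. It can then afford to spend this much time on a very short part of the input, where it
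makes use of $\Omega(N^2)$ parameters. We describe the second task first.

Let $\Omega_R$ be the alphabet whose symbols are the $R\times R$ zero-one matrices, and let the pairs $(i,j)\in\{1,\dots,R\}^2$ be additional symbols. For $h\ge1$, define
\[
 E_h=\{X_h\cdots X_1\,(i,j)\,Y_1\cdots Y_h\mid X_t,Y_t\in\Omega_R\mbox{ and }X_t[i,j]=Y_t[i,j]\mbox{ for all }t\}.
\]
The algorithm for $E_h$ uses a qubit as an analog counter, an idea of Aaronson and Drucker \cite{AD11}.

\begin{lemma}\label{lem:index}
For every $h\ge1$, a 2QCFA with a bounded number of control states recognizes $E_h$ with error bound $0.13$. Its expected runtime on the members of $E_h$ is $O(R^48^h)$, with an absolute hidden constant.
\end{lemma}
\begin{proof}
The machine checks deterministically that there is exactly one symbol $(i,j)$, which we call the center. For each of the two sides, it repeats the first test of Lemma \ref{lem:compare}, with $m=h$, until the test rejects or a coin with heads
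probability $4^{-h}/160$ comes up heads. A wrong length survives this with probability at most $1/10$. Assume from now on that both lengths are $h$.

The states of the label and the $\mathbb C^q$ register span the space of Hermitian matrices with $c'$ diagonal blocks of size $q$. This space has an orthogonal basis $H_1,\dots,H_R$, consisting of the matrices
$\ket u\bra u$, $\ket u\bra v+\ket v\bra u$ and $\sqrt{-1}(\ket u\bra v-\ket v\bra u)$ within each block. Their eigenvalues lie in $\{0,\pm1\}$. The control state holds a variable $\xi\in\{0,\pm1\}$. To
\emph{send} $H_i$ is to prepare a uniformly random one of its $\Tr H_i^2$ orthonormal eigenvectors with nonzero eigenvalue, and to multiply $\xi$ by that eigenvalue. To \emph{receive} $H_{i'}$ is to measure this observable, and to
multiply $\xi$ by the outcome. If $H_i$ is sent and $H_{i'}$ is received, the expected product of the two factors is $\Tr(H_iH_{i'})/\Tr H_i^2$, which is $1$ if $i=i'$, and $0$ otherwise.

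A \emph{trial} starts at the center, and proceeds as follows.
\begin{enumerate}
\item Choose a direction at random. Set $\xi=-1$ for left, and $\xi=1$ for right. Send $H_i$.
\item Walk in that direction, stopping on each matrix symbol with probability $\frac12$. If the matrix symbols run out, set $\xi=0$.
\item If the walk stopped on a symbol $W$, then, in a single step, choose $(i',j')$ uniformly, receive $H_{i'}$, send $H_{j'}$, and multiply $\xi$ by $W[i',j']$.
\item Return to the center, and receive $H_j$.
\end{enumerate}
Trials are independent, take $O(h)$ steps, and do not touch the qubit. The mean of the final value of $\xi$ is
\[
 \mu=\frac1{2R^2}\sum_{t=1}^h2^{-t}\big(Y_t[i,j]-X_t[i,j]\big).
\]
This is $0$ for members of $E_h$, and has modulus at least $\mu_0=2^{-h}/(2R^2)$ for nonmembers.

Let $\theta=\mu_0/10^4$ and $\gamma=100\theta^2$. Prepare the qubit in $\ket0$, and perform a sequence of trials, stopping with probability $\gamma$ before each one. After each trial, rotate the qubit by the angle $\xi\theta$.
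At the end, measure it, and reject on the outcome $1$. If $J$ is the sum of the values of $\xi$, the probability of rejection is $\mathbb E\sin^2(\theta J)$.

If $\mu=0$, this probability is at most $\theta^2\,\mathbb EJ^2\le\theta^2/\gamma=0.01$. Otherwise, let $\varphi=\mathbb E\exp(2\sqrt{-1}\,\theta\xi)$, whose imaginary part is $\mu\sin2\theta$. Then
\[
 \big|\mathbb E\exp(2\sqrt{-1}\,\theta J)\big|=\frac{\gamma}{|1-(1-\gamma)\varphi|}
 \le\frac{\gamma}{(1-\gamma)\mu_0\sin2\theta}\le\frac{\gamma}{\mu_0\theta}=0.01,
\]
and the probability of rejection is at least $0.495$. The machine performs this experiment three times, and accepts if it has not rejected. The error is at most $0.505^3<0.13$. The expected runtime on members is
$O(h4^h+h/\gamma)=O(R^48^h)$. \qed
\end{proof}

\begin{theorem}\label{thm:concise}
There is an absolute constant $C$ with the following property. For all $c\ge c_0$ and $k\ge2$, with $N=ck^2$, there is an alphabet on which, for every $a\ge N^C$, some finite language
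\begin{enumerate}
\item is recognized with error bound $\frac13$ in expected time $a(n+1)$ by a 2QCFA with $c$ classical states and $k$ quantum basis states, but
\item is not recognized by any DFA with fewer than $a^{N^3/C}$ states.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $m$ be a parameter, $\ell=2^{Rm}$, and $h=\lfloor Rm/6\rfloor$. Let $w_m$ be the list of all the $\ell$ numerals with exactly $m$ digits, in increasing order. Our language is $w_mE_h$. Since $8^h\le\sqrt\ell$, the
machine of Lemma \ref{lem:index} has expected runtime at most $\ell/10$ on the members of $E_h$, provided that $m$ exceeds an absolute constant. We assume that it does. Our 2QCFA works in four stages.
\begin{enumerate}
\item Check deterministically that the input is a sequence of numerals followed by a string on the alphabet of $E_h$, that the first numeral consists of zeros, and that the last numeral is the only full one.
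\item Using Lemma \ref{lem:compare}, test that the first numeral has $m$ digits, and test each pair of adjacent numerals. Repeat this until a test rejects, or until a coin with heads probability
$324^{-m}/(10N^2)$, tossed once per round, comes up heads.
\item Toss a coin with heads probability $3/\ell$ on each input symbol. Reject if there are no heads.
\item Run the machine of Lemma \ref{lem:index} on the part after the last $\#$, but reject with probability $1/\ell$ in each of its steps.
\end{enumerate}

If the numerals do not form $w_m$, and the input survives the first stage, then the test for the first mistake rejects with probability at least $324^{-m}/N^2$ in each round. The input then survives the second stage with probability at most $1/10$.
Every other nonmember that reaches the last stage is accepted with probability at most $0.13$. A member has length at least $\ell$, so it is rejected in the third stage with probability at most $e^{-3}<0.05$. In the last stage, it is rejected with probability at most $0.1+0.13$. The error is
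therefore less than $\frac13$.

On any input of length $n$, the first three stages take expected time $O(324^mN^2(n+1))$. The last stage is reached with probability at most $3n/\ell$, and its simulation lasts at most $\ell$ steps in expectation. Hence the expected runtime is at most
$C_1324^mN^2(n+1)$, for an absolute constant $C_1$. Choose the largest $m$ with $C_1324^mN^2\le a$. If $C$ is large enough, this $m$ exceeds the constant assumed above, and $m=\Omega(\log a)$.

Finally, the $2^{hR^2}$ prefixes $w_mX_h\cdots X_1$ are pairwise inequivalent. Indeed, if two of them differ in the entry $(i,j)$ of some matrix, they are distinguished by the suffix $(i,j)X_1\cdots X_h$ built from either one. So a DFA needs
$2^{hR^2}=2^{\Omega(R^3m)}=a^{\Omega(N^3)}$ states. \qed
\end{proof}

%-----------------------------------------------------------------------------%
\section{Concluding remarks}\label{sec:conclusion}
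%-----------------------------------------------------------------------------%

By Theorems \ref{thm:gap} and \ref{thm:count}, one qubit moves the upper end of the time gap of two-way automata from $2^{n^{o(1)}}$ down to $n^{1+o(1)}$, and no constant number of qubits can remove the gap.
The latter requires a quantum head \cite{KW97}. By Theorems \ref{thm:dfa} and \ref{thm:concise}, the worst-case cost of converting a linear-time 2QCFA with error bound $\frac13$ to a DFA is $a^{\Theta(N^3)}$, for
$c\ge c_0$, $k\ge2$ and $a\ge N^C$. In particular, the growth of the constants in the runtimes of the fixed-size machines of \cite{YS10} cannot be avoided.

Several questions remain.
\begin{enumerate}
\item The alphabets in Theorems \ref{thm:count} and \ref{thm:concise} depend on $c$ and $k$. Can the same exponents be attained on a binary alphabet?
\item Is the exponent $N^3$ still necessary when $a$ is a constant independent of $N$?
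\item Is there a time gap for 2QCFA verifiers in interactive proof systems?
\end{enumerate}

\end{document}
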